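\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\HH{{\bf H}}
\def\Hom{{\rm Hom}}\def\lc{{\rm lc}}
\def\sA{{\mathscr A}}\def\sD{{\mathscr D}}\def\sH{{\mathscr H}}\def\sK{{\mathscr K}}
\def\sM{{\mathscr M}}\def\sN{{\mathscr N}}\def\sP{{\mathscr P}}\def\sS{{\mathscr S}}
\def\st#1{\medskip\noindent{\bf #1}}
\def\sect#1{\bigskip\bigskip\noindent{\bf #1}\par\medskip}
\def\qed{\hfill$\square$}
\begin{document}

\centerline{\bf Cohn localization of poly-free group rings.}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\st{Abstract.} The group ring of a poly-free group is usually neither noetherian nor coherent. We prove that its category of perfect complexes nevertheless has a canonical bounded t-structure whose heart is noetherian and contains the ring. An Artin--Rees lemma in this heart determines the Cohn localization of $\Z[G]\to\Z$ for right-angled Artin groups, pure braid groups and orientable surface groups: it is stably flat, and it is the ring of rational elements of the completed group ring.

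\st{Keywords:} Cohn localization, t-structures, poly-free groups, rational series.

\sect{Introduction.}

For a surjective ring homomorphism $f:A\to B$, the Cohn localization $\Lambda=L(A\to B)$ is the universal ring over which all square matrices of $A$ that are invertible over $B$ become invertible. It is the coefficient ring of homology surgery ([CS], [V1]). It is defined by generators and relations, and two questions decide whether one can compute with it.

The first is whether $\Lambda$ embeds in the completion $\widehat A=\varprojlim A/(\ker f)^n$. Its image there is the ring of {\sl rational elements} $\lambda\sigma^{-1}\mu$, where $\lambda$ is a row, $\mu$ a column and $\sigma$ a square matrix over $A$, with $f(\sigma)$ invertible. The second is whether $\Lambda$ is {\sl stably flat}, that is, whether ${\rm Tor}_i^A(\Lambda,\Lambda)=0$ for $i>0$. This is the hypothesis of the localization sequence in K-theory [NR]. Both properties can fail ([Sh], [NRS]).

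The basic case is $\Lambda(G)=L(\Z[G]\to\Z)$. For finitely generated nilpotent groups it is a classical ring of fractions. Farber and Vogel [FV] identified it with the rational power series when $G$ is free. Vogel [V2] computed it for finite groups, showed that it is then stably flat only in the nilpotent case, and stressed how little was known about other groups. The classical arguments use the Ore condition or the fact that free groups have dimension one, and a product of two non-abelian free groups has neither feature. For such products, and for poly-free groups in general, skew fields of fractions are available ([H], [KVV], [J]). But an embedding of $\Z[G]$ in a skew field does not control the kernel of the map from $\Lambda(G)$ to that field.

In this paper right-angled Artin groups are finitely generated, and may be trivial.

\st{Theorem A.} {\sl Let $G$ be a group with normal subgroups $1=G_0\subset\dots\subset G_n$ such that:

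$\bullet$ each $G_i/G_{i-1}$ is free of finite rank, and $G$ acts nilpotently on its abelianization;

$\bullet$ $G/G_n$ is a right-angled Artin group or the group of a closed orientable surface.

\noindent Then $\Lambda(G)$ is stably flat over $\Z[G]$. If $G$ is moreover residually torsion-free nilpotent, then $\Lambda(G)$ maps isomorphically onto the ring of rational elements of the completed group ring.}

\medskip
All these hypotheses hold for right-angled Artin groups [DK], for orientable surface groups [B], and for almost-direct products of free groups of finite rank, such as pure braid groups and groups of fiber-type arrangements [FR].

Codimension two embeddings lead to the localization of $\Z[G]\to\Z[\pi]$. Recall that a group is {\sl poly-free} if it has a finite subnormal series whose quotients are free, of any rank.

\st{Theorem B.} {\sl Let $G\to\pi$ be an epimorphism onto a poly-free group. Suppose that its kernel is free, or that it is a projection $\Gamma\times\pi\to\pi$ with $\Gamma$ a right-angled Artin group. Then $L(\Z[G]\to\Z[\pi])$ is stably flat, and it maps isomorphically onto the ring of rational elements of the completion.}

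\medskip
Both results come from the next one. It is an analogue, for poly-free groups, of P. Hall's theorem that polycyclic groups have noetherian group rings.

\st{Theorem C.} {\sl Let $k$ be a commutative noetherian ring of finite global dimension. For every poly-free group $G$, the category of perfect $k[G]$-complexes has a canonical bounded t-structure whose heart is a noetherian abelian category containing $k[G]$. Induction along an injective homomorphism of poly-free groups is t-exact. A bounded t-structure with such a heart also exists when $G$ is torsion-free and virtually poly-free.}

\medskip
This covers all subgroups of right-angled Artin groups and of braid groups. For a product of two non-abelian free groups the group ring is not coherent, so the usual truncations do not even preserve perfect complexes. The localizations in Theorems A and B turn out to be exact for the new t-structure. In this sense they behave like Ore localizations.

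The main step is a Hilbert basis theorem for crossed products with a free group. For an infinite cyclic group acting trivially, results of this kind are in [AP] and [AGH]. We use Waldhausen's two-term presentations [W], in Schofield's form of modules over a triangular ring [Sc], and the tilting of [HRS]. Over a field, our torsion pair is the one given by King's semistability [K], and its relation with Malcev--Neumann series amounts to a theorem of Lewin [Le]. The idea of cutting a series along an edge of a tree is taken from Linnell [Li].

Section 1 relates Cohn localization to t-structures. Section 2 constructs the torsion pair, and Section 3 proves the basis theorem. Section 4 proves the three theorems and ends with examples.

\sect{1. Cohn localization and t-structures.}

Modules are right modules, and tensor products of complexes are derived. The derived category of perfect $A$-complexes is denoted by $\sD(A)$. We write t-structures homologically, so that $\Hom(\sD_{\geq1},\sD_{\leq0})=0$, and we denote their homology functors by $\HH_i$.

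\st{Definitions:} {\sl A noetherian structure on a ring $A$ is a bounded t-structure on $\sD(A)$ whose heart $\sH(A)$ is noetherian and contains $A$. A homomorphism $A\to B$ between rings with noetherian structures is t-flat if $-\otimes_AB$ is t-exact. A Serre class in $\sD(A)$ is the class of objects all of whose $\HH_i$ lie in a given Serre subcategory of $\sH(A)$.}

\medskip
Noetherian rings of finite global dimension carry their standard structure. The inverse image of a Serre class under a t-exact functor is a Serre class.

Let $W$ be a set of maps between finitely generated projective $A$-modules, and put $\Lambda=W^{-1}A$. Let $\sK_W\subset\sD(A)$ be the thick subcategory generated by the cones of these maps. We use the following result of Neeman and Ranicki [NR] (compare [V2], 2.7 and 2.9).

\st{1.1 Theorem:} {\sl In $\sD(A)/\sK_W$, the group $\Hom(A[i],A)$ is zero for $i<0$ and is $\Lambda$ for $i=0$. The ring $\Lambda$ is stably flat if and only if $\sD(A)/\sK_W\to\sD(\Lambda)$ is an equivalence after idempotent completion.}

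\st{1.2 Proposition:} {\sl Suppose that $A$ has a noetherian structure and that $\sK_W$ is a Serre class. Then $\Lambda$ is stably flat, $\sD(\Lambda)=\sD(A)/\sK_W$, and $\Lambda$ has a noetherian structure for which $A\to\Lambda$ is t-flat. Every object of $\sH(\Lambda)$ is of the form $Y\otimes\Lambda$ with $Y\in\sH(A)$, and its subobjects come from subobjects of $Y$.}

\st{Proof:} This is the usual passage to a Serre quotient (see [AGH]). Let $V\in\sD_{\geq1}$ and $V'\in\sD_{\leq0}$. A morphism between them in the quotient is a diagram $V\to V''\leftarrow V'$ whose second arrow has its cone in $\sK_W$. Then $\tau_{\geq1}V''\in\sK_W$, so the morphism is zero. Hence the images of $\sD_{\geq0}$ and $\sD_{\leq0}$ form a bounded t-structure on the quotient.

An object $V$ lying in the new heart is isomorphic there to $\HH_0V$. A new subobject of $Y\in\sH(A)$ is represented by a morphism $V\to Y$ of $\sD(A)$, so it comes from the image of $\HH_0V\to Y$. Thus the new heart is noetherian.

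Since $A$ lies in this heart, $\Hom(A[i],A)=0$ for $i>0$. By 1.1 the functor to $\sD(\Lambda)$ is fully faithful. A triangulated category with a bounded t-structure is idempotent complete [LC], so the functor is an equivalence.\qed

\st{1.3 Remark:} Call a Cohn localization $A\to\Lambda$ {\sl good} if it is stably flat and t-flat. Then every object of $\sH(\Lambda)$ is a summand of some $V\otimes\Lambda$, hence of $\HH_0V\otimes\Lambda$. So an exact functor defined on $\sD(\Lambda)$ is t-exact as soon as its composite with $-\otimes_A\Lambda$ is t-exact. In particular the structure of $A$ determines that of $\Lambda$.

\st{1.4 Lemma:} {\sl Let $f:A\to B$ be surjective, and let $W$ be the set of square matrices invertible over $B$. Then $\sK_W$ is the class $\sK(f)$ of perfect complexes $V$ with $V\otimes_AB=0$.}

\st{Proof:} Clearly $\sK_W\subset\sK(f)$. Let $V\in\sK(f)$. Replacing it by $V\oplus V[1]$, we may take it finite and free. Lift a contraction of $V\otimes B$ to a map $s$. The components of $u=ds+sd$ lie in $W$, so the cone of $u$ lies in $\sK_W$. Since $u$ is null-homotopic, $V$ is a summand of this cone.\qed

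\medskip
We say that $f$ has the {\sl Artin--Rees property} if $\sK(f)$ is a Serre class. Then $\Lambda=L(A\to B)$ is a good localization, and $-\otimes_\Lambda B$ kills no non-zero object of $\sD(\Lambda)$. In particular a matrix over $\Lambda$ which is invertible over $B$ is invertible.

\st{1.5 Lemma:} {\sl Let $S$ have a noetherian structure, and let $z\in S$ be a central non-zero-divisor.

a) $S[1/z]$ is a good localization, and $S\to S/z$ has the Artin--Rees property. In $S^\flat=L(S\to S/z)$ the element $z$ is a central non-zero-divisor, $S^\flat/z=S/z$, and $\bigcap_n z^nS^\flat=0$.

b) Suppose that $S/z$ has a noetherian structure for which the restriction $i_*:\sD(S/z)\to\sD(S)$ is t-exact. If a surjection $S/z\to B$ has the Artin--Rees property, so has $S\to B$.}

\st{Proof:} Let $Y'\subset Y$ in $\sH(S)$. The kernels of the powers of $z$ on $Y/Y'$ stabilize, which gives
$$Y'\cap z^nY\subset zY'\qquad\hbox{for large }n.\eqno(1)$$

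a) The class $\sK_{\{z\}}$ consists of the objects on which $z$ is nilpotent, and this is a Serre class. The class $\sK(S\to S/z)$ consists of those on which $z$ is invertible. It is a Serre class by (1), because an epimorphism from a noetherian object to itself is invertible.

The element $z$ remains central because $S\to S^\flat$ is a ring epimorphism. Stable flatness gives $S^\flat\otimes_SS/z=S/z$ in the derived sense, whence the next two assertions. If $a\in\bigcap z^nS^\flat$, the image $Y'$ of $a:S^\flat\to S^\flat$ in $\sH(S^\flat)$ satisfies $Y'=zY'$, by (1). So $Y'\otimes S/z=0$, and therefore $Y'=0$.

b) Put $i^*=-\otimes_SS/z$. For $Y\in\sH(S)$, the object $i_*i^*Y$ is the cone of $z$. So $i^*Y$ has homology only in degrees $0$ and $1$, and $i_*$ carries it to the cokernel and the kernel of $z$. The unit $Y\to i_*\HH_0i^*Y=Y/zY$ is invertible exactly when $zY=0$, and $i_*$ reflects isomorphisms. Hence $i_*$ identifies $\sH(S/z)$ with the full subcategory of objects killed by $z$.

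Let $\sS_0\subset\sH(S/z)$ define $\sK(S/z\to B)$, and put $\sS=\{Y: Y/zY\in\sS_0\}$. This class is closed under quotients and extensions. If $Y'\subset Y\in\sS$, then by (1) $Y'/zY'$ is a subquotient of $Y/z^nY$, which is filtered by quotients of $Y/zY$. So $Y'\in\sS$, and $\sS$ is a Serre subcategory.

Taking for $Y'$ the kernel of $z$, we see that $\sS\subset\sK(S\to B)$. Conversely let $V\in\sK(S\to B)$, with lowest homology $Y=\HH_mV$. Then $Y/zY=\HH_mi^*V$, so $Y\in\sS$. By induction on the length of $V$, all $\HH_iV$ lie in $\sS$.\qed

\st{1.6 Proposition:} {\sl Let $f:A\to B$ be surjective, where $A$ has a noetherian structure, and let $S$, $z$ be as in 1.5. Suppose given homomorphisms $\varphi:A\to S$ and $\varepsilon:S\to B[[z]]$ such that $\varepsilon(z)=z$, $\varepsilon\varphi=f$, and $A\to S[1/z]$ is t-flat.

a) If the composite $S\to B$ has the Artin--Rees property, so has $f$.

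b) If $\varphi(\ker f)\subset zS$, then $f$ has the Artin--Rees property and $L(A\to B)$ embeds in $\widehat A$.}

\st{Proof:} Note that $V\otimes_AB((z))=0$ implies $V\in\sK(f)$, since $B$ is a direct summand of the $B$-bimodule $B((z))$.

a) Let $\sS$ be the Serre subcategory defining $\sK(S\to B)$. By 1.2 its image in $\sH(S[1/z])$ is closed under subquotients. The extension closure of this image therefore defines a Serre class $\sK'$. Objects of $\sS$ are acyclic over $B[[z]]$, so objects of $\sK'$ are acyclic over $B((z))$. Thus $\sK(f)$ is the inverse image of $\sK'$.

b) The map $\varepsilon$ extends to $S^\flat$, and $A\to S^\flat[1/z]$ is t-flat by 1.3. Since $A\to S/z$ factors through $B$, objects of $\sK(f)$ are acyclic over $S^\flat$. So $\sK(f)$ is the kernel of $-\otimes_AS^\flat[1/z]$, and is a Serre class.

Now $\varphi$ extends to a map from $\Lambda=L(A\to B)$ to $S^\flat$. The functor $\sH(\Lambda)\to\sH(S^\flat[1/z])$ is exact and kills no non-zero object. It is therefore faithful, and $\Lambda\to S^\flat$ is injective. Finally $\Lambda\to S^\flat/z^n$ factors through $A/(\ker f)^n$, and $\bigcap z^nS^\flat=0$.\qed

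\sect{2. Presentations and series.}

Let $F$ be a free group with non-empty basis $X$, equipped with a bi-invariant total order, and put $X_+=X\cup\{1\}$. Let $\sA$ be an essentially small noetherian abelian category with a right action $Y\mapsto Yg$ of $F$.

A {\sl presentation} $E=(E_1,E_0)$ consists of two objects of $\sA$ and morphisms $d_x:E_1\to E_0x$ for $x\in X_+$, almost all zero. Presentations form a noetherian abelian category $\sM$.

For a left exact functor $\eta$ from $\sA$ to abelian groups, let $\eta((Y))$ be the group of families in $\prod_{g\in F}\eta(Yg)$ with well-ordered support. A finite family of morphisms $Y\to Y'a$, with $a\in F$, induces by convolution a map $\eta((Y))\to\eta((Y'))$. We call the family {\sl injective on series} if this map is injective for every $\eta$.

\st{Notations:} {\sl $\sP$ is the class of presentations which are injective on series. $\sN$ is the class of presentations with no non-zero morphism to an object of $\sP$.}

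\medskip
We compute by means of Mitchell's embedding [M]. The left exact functors on $\sA$ form a Grothendieck category. Take one quotient of a representable functor from each isomorphism class, and let $I$ be the injective hull of their direct sum. It is a cogenerator, so injectivity on series need only be tested on $I$. Put $S={\rm End}(I)^{op}$. Then $I$ is an exact, fully faithful functor from $\sA$ to $S$-modules, and its values are cyclic modules. We identify $\sA$ with its image.

By the uniqueness of injective hulls there is a natural isomorphism $I(Y)\simeq I(Yx)$ for each $x\in X$. Composing these gives isomorphisms $I(Y)\to I(Yg)$, written $e\mapsto e\otimes g$. They define an action of $F$ on $S$ by $(e\otimes g)s=e\,{}^gs\otimes g$. Morphisms $Y\to Y'g$ are now the same as $g$-semilinear maps $Y\to Y'$. In particular {\sl the kernel and image of a semilinear map between objects of $\sA$ lie in $\sA$.} An arbitrary submodule need not lie in $\sA$.

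For any $S$-module $Y$, let $\widehat Y$ be the group of series $y=\sum y(g)\otimes g$ with well-ordered support. It is a module over the skew Malcev--Neumann ring $\widehat S$. Write $v(y)$ for the least element of the support, with $v(0)=\infty$, and call $y(v(y))$ the leading coefficient. A presentation, even one made of arbitrary $S$-modules and semilinear maps, gives an $\widehat S$-linear map
$$\widehat d:\widehat E_1\to\widehat E_0,\qquad e\otimes g\mapsto\sum_{x\in X_+}d_x(e)\otimes xg.$$
Denote its kernel and cokernel by $K(E)$ and $C(E)$. A short exact sequence of presentations yields a six-term exact sequence in $K$ and $C$. An object $E\in\sM$ lies in $\sP$ if and only if $K(E)=0$.

\st{2.1 Lemma:} {\sl Let $y_1,\dots,y_r\in\widehat Y$ satisfy $v(y_j)\geq1$. Let $L$ be the submodule generated by the $y_j(1)$, and $\Omega$ the monoid generated by the supports of the $y_j$. Then every $y\in\widehat Y$ can be written $\sum y_js_j+y'$, where the $s_j$ are supported in $\Omega\cdot{\rm supp}(y)$, and $y'$ is zero or has its leading coefficient outside $L$.}

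\st{Proof:} The set $\Omega\cdot{\rm supp}(y)$ is well-ordered [N]. Choose the coefficients $s_j(g)$ by transfinite induction on it. If the coefficient at $g$ of the current remainder lies in $L$, choose them so as to cancel it. Otherwise take them to be zero.\qed

\medskip
For an $\widehat S$-submodule $U\subset\widehat Y$, let $\lc(U)\subset Y$ be the submodule formed by $0$ and the leading coefficients of elements of $U$. When $Y$ and $\lc(U)$ lie in $\sA$, we call $U$ {\sl admissible}. In that case choose $y_j\in U$ in 2.1 so that $L=\lc(U)$. Then every element of $U$ has remainder zero. So nested admissible submodules with the same $\lc$ are equal, and admissible submodules of $\widehat Y$ satisfy the ascending chain condition.

A {\sl length} on $\sA$ is a function $\ell$ with values in ${\bf N}\cup\{\infty\}$ which vanishes on $0$, is additive on short exact sequences and is invariant under $F$. Every non-zero object has $0<\ell<\infty$ for some length. Indeed, one may take the composition length modulo the objects of smaller Krull dimension [G].

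\st{2.2 Lemma:} {\sl Let $U\subset\widehat Y$ be admissible, let $Y'\in\sA$, and let $f:U\to\widehat{Y'}$ be $\widehat S$-linear. Then $\ker f$ and $fU$ are admissible, and for every length}
$$\ell(\lc\,U)=\ell(\lc\ker f)+\ell(\lc\,fU).$$

\st{Proof:} Put $U^+=\{u\in U:v(u)\geq1\}$, and for $h\in F$ consider the submodules
$$Z(h)=\{u(1):u\in U^+,\ v(fu)>h\},\qquad B(h)=\{(fu)(h):u\in U^+,\ v(fu)\geq h\}.$$
Right translation shows that $B(h)$ increases with $h$, with union $\lc(fU)$. By 2.1, $v(fu)$ is bounded below on $U^+$. So $Z(h)=\lc(U)$ and $B(h)=0$ for some $h$.

Suppose that $Z=Z(h)$ and $B=B(h)$ lie in $\sA$. Choose finitely many $u_i\in U^+$ with $v(fu_i)>h$ such that the $u_i(1)$ generate $Z$. Choose finitely many $w_j\in U^+$ with $v(fw_j)\geq h$ such that the $(fw_j)(h)$ generate $B$. Divide $fu_i$ by the elements $f(w_j)h^{-1}$ as in 2.1, and correct $u_i$ accordingly. The correction has valuation $>1$. We may thus assume that each $fu_i$ is zero or has its leading coefficient outside $B$.

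By 2.1 again, any $u\in U$ is $\sum u_is_i+u'$, where $v(s_i)\geq v(u)$, and $u'$ is zero or has its leading coefficient outside $Z$. In the latter case $v(fu')v(u')^{-1}\leq h$. In both cases:
$$fu'\hbox{ is zero or has its leading coefficient in }B.\eqno(2)$$
If all the $fu_i$ vanish, it follows that $\lc(\ker f)=Z$ and $\lc(fU)=B$.

Otherwise put $g=\min v(fu_i)$, so that $g>h$. Every element of $Z$ is $u(1)$ for some $u\in U^+$ with $v(fu)\geq g$. If such a $u$ has $u(1)=0$, then $v(s_i)>1$. So $fu$ and $fu'$ agree in degrees $\leq g$, and $(fu)(g)\in B$ by (2). Therefore $u(1)\mapsto(fu)(g)$ is a well defined, non-zero, $g$-semilinear map $Z\to Y'/B$. Its image is $B(g)/B$. Its kernel is $Z(g)$, because a coefficient $(fu)(g)$ lying in $B$ can be cancelled using the elements $w_jh^{-1}g$.

Hence $Z(g)$ and $B(g)$ lie in $\sA$, the module $B(g)$ is strictly larger than $B$, and $\ell(Z(g))+\ell(B(g))=\ell(Z)+\ell(B)$. Since $Y'$ is noetherian in $\sA$, this step can be repeated only finitely many times.\qed

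\st{2.3 Proposition:} {\sl Every $E\in\sM$ has a subobject $N\in\sN$ with $E/N\in\sP$. Thus $(\sN,\sP)$ is a torsion pair. Moreover $C(N)=0$ for every $N\in\sN$.}

\st{Proof:} Consider the subpresentations $E'\subset E$, made of arbitrary $S$-submodules, with $K(E/E')=0$. Their intersection $N$ has the same property. Let $N'$ be the largest subpresentation of $N$ lying in $\sM$. The coefficients of the elements of $K(E/N')$ lie in $N_1/N'_1$. If $K(E/N')\neq0$, then by 2.2 its leading coefficients form a non-zero object $L/N_1'$ of $\sA$. But then $(L,N_0'+\sum d_xL)$ contradicts the maximality of $N'$. So $K(E/N')=0$, and $N=N'$ lies in $\sM$.

By minimality, $N$ has no non-zero quotient with $K=0$, even among presentations of arbitrary $S$-modules. In particular $N\in\sN$.

Now let $E\in\sN$, so that $E=N$. Put $U={\rm im}\,\widehat d$, which is admissible, and
$$E_0^\circ=\{e\in E_0:e\otimes1\in U\},\qquad E_1^\circ=\bigcap_x d_x^{-1}E_0^\circ.$$
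Choose $y_j\in U$ as in 2.1, with $L=\lc(U)$. For $e\in E_0^\circ$ we have $e\otimes1=\sum y_js_j(e)$, with $s_j(e)$ supported in the fixed well-ordered set $\Omega$. Hence every $y\in\widehat{E_0^\circ}$ equals $\sum_jy_j\sum_gs_j(y(g))g$. This shows that $\widehat{E_0^\circ}\subset U$.

Consider the graph with vertex set $F\times\{0,1\}$ and an edge from $(g,1)$ to $(xg,0)$ for each $g\in F$ and $x\in X_+$. It is a tree. Regard elements of $\widehat E_i$ as functions on $F\times\{i\}$. Let $u\in\widehat E_1$ satisfy $\widehat du\in\widehat{E_0^\circ}$. Remove the edge from $(g,1)$ to $(xg,0)$, and let $\Delta$ be the component of $(g,1)$. Then
$$\widehat d(u|_\Delta)=(\widehat du)|_\Delta+d_x(u(g))\otimes xg.$$
The first two terms lie in $U$, so $d_x(u(g))\in E_0^\circ$. As $g$ and $x$ were arbitrary, $u\in\widehat{E_1^\circ}$. Thus $K(E/E^\circ)=0$. This forces $E^\circ=E$, and so $U=\widehat E_0$.\qed

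\st{2.4 Corollary:} {\sl If $N\in\sN$ and $0<\ell(N_0\oplus N_1)<\infty$, then $\ell(N_1)>\ell(N_0)$. A presentation lies in $\sP$ if and only if $\ell(E'_1)\leq\ell(E'_0)$ for all its subobjects $E'$ and all lengths $\ell$.}

\st{Proof:} The largest subobjects of $N_1$ and $N_0$ on which $\ell$ vanishes form a subpresentation. Dividing by it, we may assume that $\ell$ is positive on all non-zero subobjects. Since $K(N)\neq0$ and $C(N)=0$, Lemma 2.2 gives $\ell(N_1)=\ell(\lc\,K(N))+\ell(N_0)>\ell(N_0)$. For $P\in\sP$ the same lemma gives $\ell(P_1)\leq\ell(P_0)$. Now apply 2.3.\qed

\st{2.5 Lemma:} {\sl An exact $F$-equivariant functor $\Phi:\sA'\to\sA$ between such categories preserves the classes $\sP$ and $\sN$.}

\st{Proof:} It preserves $\sP$ because $\eta\Phi$ is left exact whenever $\eta$ is. Consider a morphism $\Phi N\to P$ with $N\in\sN$ and $P\in\sP$. The largest subobjects $N_i'\subset N_i$ for which $\Phi N'_i\to P_i$ vanishes form a subpresentation. For all $Y$ and $g$, the map
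$$\Hom(Y,(N_i/N_i')g)\longrightarrow\Hom(\Phi Y,P_ig)$$
is injective. A left exact functor $\eta'$ on $\sA'$ is a filtered colimit of functors $\Hom(Y_j,-)$. Let $\eta$ be the colimit of the $\Hom(\Phi Y_j,-)$. Then $\eta'((N_i/N'_i))$ embeds in $\eta((P_i))$, so $N/N'\in\sP$. Hence $N'=N$, and the morphism is zero.\qed

\sect{3. Crossed products.}

In this section $A$ has a noetherian structure. In every crossed product $A*G$, conjugation by homogeneous units is assumed to preserve that structure. A {\sl morphism} $A'*G'\to A*G$ is a ring homomorphism which is graded with respect to an injective homomorphism $G'\to G$.

We begin with $R=A*F$, where $F$ is free on $X$. Choosing a unit in each degree $x\in X$ makes $R$ a skew group ring. We apply Section 2 to $\sA=\sH(A)$, with $Yg=Y\otimes_AAg$. Note that
$$\Hom(Y\otimes R,Y'\otimes R)=\bigoplus_{g\in F}\Hom(Y,Y'g).$$
So a presentation $E$ defines a morphism $d:E_1\otimes R\to E_0\otimes R$. Its cone is denoted by $|E|$. Put
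$$M=\bigoplus_{x\in X_+}Ax,\qquad T=\begin{pmatrix}A&M\\0&A\end{pmatrix},$$
and let $e_0,e_1$ be the upper and lower diagonal idempotents of $T$.

\st{3.1 Lemma:} {\sl The category $\sM$ is the heart of a bounded t-structure on $\sD(T)$. The extensions of objects of $\sN[-1]$ by objects of $\sP$ form the heart of a noetherian structure on $T$.}

\st{Proof:} We have $\Hom(e_0T,e_1T)=0$ and $\Hom(e_1T,e_0T)=M$. So every $V\in\sD(T)$ lies in a functorial triangle
$$V_1\otimes_Ae_1T\longrightarrow V_0\otimes_Ae_0T\longrightarrow V,\qquad V_0,V_1\in\sD(A),$$
whose first arrow amounts to a morphism $V_1\to V_0\otimes M$. There is an exact sequence
\begin{multline*}
\Hom(V_1[1],V_0'\otimes M)\to\Hom(V,V')\\
\to\Hom(V_1,V_1')\oplus\Hom(V_0,V_0')\to\Hom(V_1,V_0'\otimes M).
\end{multline*}
Declare $V\geq0$ (resp. $V\leq0$) if this holds for both $V_0$ and $V_1$. The functor $-\otimes M$ is a direct sum of t-exact functors, and $V_1$ is compact. Hence the sequence gives the required orthogonality. It also lifts the truncations of $V_0$ and $V_1$ to a truncation of $V$, and it identifies the heart with $\sM$.

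Tilt this t-structure at the torsion pair $(\sN,\sP)$, as in [HRS]. An object $Y$ of the new heart lies in an exact sequence $0\to Y^+\to Y\to Y^-[-1]\to0$, with $Y^+\in\sP$ and $Y^-\in\sN$. A short exact sequence $Y'\to Y\to Y''$ in the new heart gives an exact sequence in $\sM$:
$$0\to Y'^+\to Y^+\to Y''^+\to Y'^-\to Y^-\to Y''^-\to0.\eqno(3)$$
The new heart contains $e_0T=(0,A)$ and $e_1T=(A,0)[-1]$. By (3), its subclass $\sP$ is closed under quotients.

Let $P\to P'$ be an epimorphism of the new heart, with $P\in\sP$. Let $J$ be its image and $N$ its cokernel in $\sM$. By (3) we have $N\in\sN$, so $C(N)=0$. The map $C(P)\to C(J)$ is onto, and $0\to K(N)\to C(J)\to C(P')\to0$ is exact. Since $K(N)=0$ forces $N=0$, we obtain:

\smallskip
\noindent$(*)$ {\sl The map $C(P)\to C(P')$ is onto. If it is bijective, $P\to P'$ is an epimorphism in $\sM$.}
\smallskip

Consider now a sequence of epimorphisms $Y^0\to Y^1\to\cdots$ in the new heart. By (3) the objects $(Y^j)^-$ are eventually constant. After dropping finitely many terms, the objects $P^j=(Y^j)^+$ therefore form a sequence of epimorphisms too. The kernel of $\widehat{P^0_0}\to C(P^j)$ is the projection of the kernel of $\widehat{P^0_0}\oplus\widehat{P^j_1}\to\widehat{P^j_0}$. It is admissible, by two applications of 2.2. These kernels increase with $j$, so they stabilize. By $(*)$, the maps $P^j\to P^{j+1}$ are eventually epimorphisms in $\sM$, and hence eventually isomorphisms. So the new heart is noetherian.\qed

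\st{3.2 Theorem:} {\sl The ring $R=A*F$ has a noetherian structure for which $A\to R$ is t-flat. Its heart contains $|P|$ and $|N|[-1]$ for all $P\in\sP$ and $N\in\sN$. Every object of the heart has a subobject $|P|$ with quotient $|N|[-1]$.}

\st{Proof:} Let $W$ consist of the maps $x:e_1T\to e_0T$, for $x\in X_+$. The universal property gives $W^{-1}T=M_2(R)$. The resulting functor $\sD(T)\to\sD(R)$ sends $E$ to $|E|$. By 1.2 it suffices to show that $\sK_W$ is a Serre class. The t-flatness then follows from $Y\otimes R=|(0,Y)|$.

Call a presentation {\sl elementary} if one $d_x$ is invertible and the others vanish. The cones of the maps in $W$ are elementary. Since $A$ generates $\sD(A)$, all elementary presentations lie in $\sK_W$. An elementary $P$ has $K(P)=C(P)=0$. Let $P'$ be a quotient of $P$ in $\sH(T)$. By $(*)$ it is also a quotient in $\sM$. So in $P'$ one $d_x$ is onto and the others vanish. As $P'\in\sP$, this $d_x$ is also injective. Thus $P'$ and the kernel of $P\to P'$ are elementary. The extension closure of the elementary presentations is therefore a Serre subcategory, and its Serre class is $\sK_W$.\qed

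\st{3.3 Proposition:} {\sl Let $\Lambda$ be $R$, or a good localization of $R$, with its t-structure $\sD$. Let $\sD'$ be any noetherian structure on $\Lambda$ for which $A\to\Lambda$ is t-flat. Then $\sD'_{\leq0}\subset\sD_{\leq0}$.}

\st{Proof:} Write $|E|$ also for $|E|\otimes\Lambda$. It lies in $\sD'_{\geq0}\cap\sD'_{\leq1}$. By 3.2 and 1.2, it follows that $\sD_{\leq0}\subset\sD'_{\leq1}$.

Suppose that $V\in\sD'_{\leq0}$ has its top $\sD$-homology $Y\neq0$ in a degree $n\geq1$. Write $Y$ as an extension of $|N|[-1]$ by $|P|$. Since $\Hom(|P|,Y)=\Hom(|P|[n],V)=0$, we have $|P|=0$. The non-zero map $|N|[n-1]\to V$ then forces $n=1$. The triangle $(\tau_{\leq0}V)[-1]\to|N|\to V$ shows that $|N|\in\sD'_{\leq0}$. So $N_1\otimes\Lambda\to N_0\otimes\Lambda$ is a monomorphism in the heart of $\sD'$.

Choose an additive function $\ell'$ on that heart which is finite and non-zero on $(N_0\oplus N_1)\otimes\Lambda$. Then $\ell=\ell'(-\otimes\Lambda)$ is a length on $\sA$ with $\ell(N_1)\leq\ell(N_0)$. This contradicts 2.4.\qed

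\medskip
In particular the structure of $R$ does not depend on the basis, the units or the order that were chosen. If $F$ is trivial, we keep the structure of $A$.

\st{3.4 Lemma:} {\sl A morphism $f:Y\otimes R\to Y'\otimes R$, with $Y,Y'\in\sA$, which is injective on series is a monomorphism in $\sH(R)$.}

\st{Proof:} If all components of $f$ have degree in $X_+$, this is part of 3.2. We reduce to that case by Higman's linearization. If $f=f'+bc^{-1}a$, then $f\oplus c$ and $\left(\begin{smallmatrix}f'&b\\-a&c\end{smallmatrix}\right)$ differ by invertible factors. So $f$ may be replaced by this matrix, both in the hypothesis and in the conclusion. Taking $c=1$ replaces a component whose degree has word length at least $2$ by shorter ones. Taking $c$ of degree $x$, and $a$, $b$ of degree $1$, removes a component of degree $x^{-1}$.\qed

\st{3.5 Proposition:} {\sl Let $R'=A'*F'\to R=A*F$ be a morphism.

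a) If $A'\to A$ is t-flat, so is $R'\to R$.

b) Suppose that $F'=F$, that $A$ is perfect over $A'$, and that the restriction $\sD(A)\to\sD(A')$ is t-exact. Then $R$ is perfect over $R'$, and $\sD(R)\to\sD(R')$ is t-exact.}

\st{Proof:} If $F'=F$, then $R=A\otimes_{A'}R'$. In both cases the functor sends $|E|$ to $|\Phi E|$, where $\Phi$ is the given exact functor between the hearts of $A'$ and $A$. So 2.5 and 3.2 apply.

It remains to prove a) when $A'=A$ and $F'\subset F$. Give $F'$ the induced order. A family over $F'$ which is injective on series remains so over $F$, as one sees on each coset $F'g$. By 3.4, induction sends each $|P|$ into $\sH(R)$. It sends each $|N|[-1]$ into $\sD_{\leq0}$, so it preserves $\sD_{\leq0}$.

Let $V\in\sD(R')_{\geq1}$. We must show that $\Hom_{R'}(V,Y)=0$ for $Y\in\sD(R)_{\leq0}$. For a presentation $E$, the restriction of $E_i\otimes R$ to $R'$ is $\bigoplus_{\tau\in F/F'}E_i\tau\otimes R'$. As $V$ is compact, $\Hom(V,E_i\otimes R[-n])=0$ for $n\geq0$. This settles the case $Y=|E|[-n]$ with $n\geq1$. For $Y=|P|$ with $P\in\sP$, it shows that $\Hom(V,Y)$ is the kernel of
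$$\Hom(V[-1],P_1\otimes R)\longrightarrow\Hom(V[-1],P_0\otimes R).$$
A morphism in the first group factors through a finite partial sum. The map $d$ sends this sum into a finite partial sum of $P_0\otimes R$. The resulting morphism is injective on series over $F'$, because these are series over $F$ supported on finitely many cosets $\tau F'$. By 3.4 it is a monomorphism in $\sH(R')$. Since $V[-1]\in\sD_{\geq0}$, the kernel vanishes. By 3.2 the objects $Y$ considered generate $\sD(R)_{\leq0}$ under extensions.\qed

\st{3.6 Theorem:} {\sl Let $G$ be poly-free. Iterating 3.2 along a poly-free series of $G$ defines a noetherian structure on $A*G$, which does not depend on the series. Proposition 3.5 holds with poly-free groups in place of free groups.}

\st{Proof:} We use induction on the length $n$ of the series $(G_i)$, allowing repeated terms. The case of length $n-1$ shows that conjugation by homogeneous units preserves the structure of $A*G_{n-1}$. So 3.2 applies to $(A*G_{n-1})*(G/G_{n-1})$. If subgroups are given the induced series, both parts of 3.5 extend by iteration.

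Let $(G'_j)$ be a second series of length $n$. Each of the two series defines a structure on $A*H$ for every subgroup $H$, and makes all inclusions t-flat. Call these structures $\sD$ and $\sD'$. We show that they agree for $H=G_i\cap G_j'$, by induction on $i+j$. This is clear if $ij=0$. Otherwise they agree for $H\cap G_{i-1}$, so 3.3 gives $\sD'_{\leq0}\subset\sD_{\leq0}$ for $H$. They also agree for $H\cap G'_{j-1}$, which gives the opposite inclusion.\qed

\sect{4. Proof of the main theorems.}

\st{Proof of Theorem C:} For poly-free groups this is 3.6 with $A=k$.

Let $G$ be torsion-free, with a normal poly-free subgroup $H$ of finite index. By Serre's theorem $G$ has finite cohomological dimension, so $k[G]$ has finite global dimension. A $k[G]$-complex which is perfect over $k[H]$ is bounded and has a resolution by finitely generated free $k[G]$-modules. It is therefore perfect.

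On the unbounded derived category of $k[H]$, take the t-structure generated by the compact objects $\sD(k[H])_{\geq0}$. It extends the one on $\sD(k[H])$. On that of $k[G]$, take the t-structure generated by the objects induced from these. Restriction preserves objects $\leq0$, by adjunction. It preserves objects $\geq0$, because the restriction of an induced object is a sum of conjugates. So restriction is t-exact, and truncations of perfect $k[G]$-complexes are perfect. The resulting t-structure is bounded and its heart contains $k[G]$. This heart has a faithful exact functor to $\sH(k[H])$, so it is noetherian.\qed

\medskip
To obtain the Artin--Rees property, we contract free groups towards the identity. Let $F$ be free on $X$, and choose a positive integer weight $w(x)$ for each $x\in X$. Let $B$ be a good localization of $k[z][F]$ in which the elements
$$\varphi(x)=1+z^{w(x)}(x-1)$$
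are invertible. They define a $k[z]$-algebra homomorphism $\varphi:k[z][F]\to B$. Since $k[z]\to B$ is t-flat, $z$ is a non-zero-divisor in $B$.

\st{4.1 Lemma:} {\sl The homomorphism $\varphi:k[z^{\pm1}][F]\to B[1/z]$ is t-flat.}

\st{Proof:} The canonical map $\iota:k[z^{\pm1}][F]\to B[1/z]$ is t-flat, by 3.6 and 1.3. For a presentation $E$ over $k[z^{\pm1}]$, let $E'$ have the same modules and the maps
$$d'_x=z^{w(x)}d_x\quad(x\in X),\qquad d'_1=d_1+\sum_{x\in X}(1-z^{w(x)})d_x.$$
Then $|E|\otimes_\varphi B[1/z]=|E'|\otimes_\iota B[1/z]$. The functor $E\mapsto E'$ is an automorphism of $\sM$ which does not change the underlying modules. By 2.4 it preserves $\sP$ in both directions, and hence it preserves $\sN$. The result follows from 3.2.\qed

\medskip
In the next two lemmas $k=\Z$, the group $F$ is normal in $G$, and $Q=G/F$ is poly-free.

\st{4.2 Lemma:} {\sl Suppose that for each $g\in G$ there is a $\Z[z]$-algebra endomorphism $\widetilde g$ of $B$ with $\widetilde g\varphi(x)=\varphi(gxg^{-1})$ for all $x\in X$. Then $S=B\otimes_{\varphi,\Z[F]}\Z[G]$ is a crossed product $B*Q$ with a noetherian structure, and $\varphi$ extends to a homomorphism $\Z[z][G]\to S$ such that $\Z[z][G]\to S[1/z]$ is t-flat.

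If $x\mapsto1$ defines a homomorphism $B\to\Z[[z]]$, it extends to $\varepsilon:S\to\Z[Q][[z]]$, and $\varepsilon\varphi$ is induced by $G\to Q$.}

\st{Proof:} A $\Z[z]$-algebra homomorphism from $B$ to a ring without $z$-torsion is determined by the images of the $\varphi(x)$. It follows that $g\mapsto\widetilde g$ is an action of $G$, that $g\in F$ acts as conjugation by $\varphi(g)$, and that the map to $\Z[[z]]$ is invariant. This gives the crossed product and the maps $\varphi$ and $\varepsilon$.

Apply 3.3 to the structures on $B$ transported by $\widetilde g$ and by $\widetilde g^{-1}$. It shows that $\widetilde g$ preserves the structure of $B$. So 3.6 gives structures on $S$ and on $S[1/z]=B[1/z]*Q$. The latter agrees with that of 1.5, by 1.3. The t-flatness follows from 4.1 and 3.6.\qed

\st{4.3 Lemma:} {\sl Take $B=\Z[z][F]^\flat$. Suppose that $Q$ acts on $X$, preserving $w$, in such a way that
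$$\varphi(gxg^{-1})\equiv\varphi(g\cdot x)\pmod{z^{w(x)+1}B}\qquad(g\in G,\ x\in X).$$
Let $G'=F\rtimes Q$ be defined by this permutation action. If $\Z[G']\to\Z$ has the Artin--Rees property, so has $\Z[G]\to\Z$.}

\st{Proof:} Put
$$\widetilde g(x)=1+z^{-w(x)}\bigl(\varphi(gxg^{-1})-1\bigr).\eqno(4)$$
This element is congruent to $g\cdot x$ modulo $z$, so it is a unit. We obtain a homomorphism $\Z[z][F]\to B$ which reduces modulo $z$ to an automorphism of $\Z[F]$. It therefore extends to $B$, and 4.2 applies. Since $\varphi(F)\subset1+zB$, we have $S/z=\Z[G']$.

Restriction from $\Z[F]$ to $\Z[z][F]$ is t-exact by 3.5 b). By stable flatness, its composite with $-\otimes B$ is the restriction from $\Z[F]$ to $B$, which is thus t-exact. By 3.6, restriction from $S/z$ to $S$ is t-exact. Now apply 1.5 b) and 1.6 a).\qed

\st{Proof of Theorem B:} It suffices to verify the hypotheses of 1.6 b). All weights are equal to $1$.

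{\sl Free kernel.} Let $F$ be the kernel. For any $k$ as in Theorem C, the augmentation $k[F]\to k$ has the Artin--Rees property: apply 4.1 and 1.6 b) to $k[z][F]^\flat$. Using this for a polynomial ring over $\Z$, we find that $B=L(\Z[z][F]\to\Z[z])$ is a good localization.

Elements of $B$ with augmentation $1\in\Z[z]$ are units. So $\varphi$ is defined, and $\varphi(F)\subset1+zB$. The elements (4) also have augmentation $1$. They define a homomorphism $\Z[z][F]\to B$ which preserves the augmentation, and which therefore extends to $B$. Lemma 4.2 now provides $S$, $\varphi$ and $\varepsilon$, and $\varphi$ sends the kernel of $\Z[G]\to\Z[\pi]$ into $zS$.

{\sl The case $G=\Gamma\times\pi$.} Put $\Theta=\Z[z][G]^\flat$. Let $a$ be a vertex generator of $\Gamma$. Let $\Gamma'$ be generated by the other vertices, and $\Gamma''$ by those adjacent to $a$. Then $G=F\rtimes Q$, where $Q=\Gamma'\times\pi$, and $F$ is free on the conjugates $gag^{-1}$, $g\in\Gamma'/\Gamma''$. The group $Q$ permutes this basis. So 4.2 applies to $B=\Z[z][F]^\flat$, with $S=B\rtimes Q$.

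Besides $\varphi$, there is the canonical map $\Z[z][G]\to S$. It is the Cohn localization at the matrices defining $B$. It is stably flat because $S\otimes_{\Z[z][G]}S=B\otimes_{\Z[z][F]}S=S$ in the derived sense, and it is t-flat by 3.6. By 1.3 the canonical maps $S\to\Theta$ and $S[1/z]\to\Theta[1/z]$ are t-flat.

Composing with $\varphi$ gives $\varphi_a:\Z[z][G]\to\Theta$, which sends $a$ to $1+z(a-1)$ and fixes $Q$. Modulo $z$ it is the retraction killing $a$. So it extends to an endomorphism of $\Theta$. By 4.2 and 1.3, the induced endomorphism of $\Theta[1/z]$ is t-flat.

Now compose the $\varphi_a$ over all vertices $a$, and restrict to $\Z[G]$. The resulting map $\Z[G]\to\Theta$ is t-flat as a map to $\Theta[1/z]$, and it kills $\Gamma$ modulo $z$. The natural map $\varepsilon:\Theta\to\Z[\pi][[z]]$ satisfies $\varepsilon\varphi_a=\varepsilon$. So 1.6 b) applies.\qed

\medskip
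For the second half of Theorem A we use the Hughes-free skew field of fractions $D_G$ of $\Q[G]$, where $G$ is poly-free. Only the following known facts are needed.

$\bullet$ If $H$ is normal in $G$ with free quotient $F$, the action of $F$ on $\Q[H]$ given by a splitting extends to $D_H$. Moreover $D_G$ is the skew subfield generated by $\Q[G]$ in the Malcev--Neumann field $D_H((F))$ (see [H]).

$\bullet$ If $G$ is finitely generated and torsion-free nilpotent, $D_G$ is the Ore field of $\Q[G]$. The completion of $\Q[G]$ is then a noetherian domain containing $\Q[G]$ (see [Je]).

$\bullet$ Let $G$ be finitely generated, and let $(H_i)$ be a decreasing sequence of normal subgroups with trivial intersection and torsion-free nilpotent quotients. Then the rank over $D_G$ of a matrix over $\Q[G]$ is the limit of its ranks over the $D_{G/H_i}$ (see [JL], [J]).

\st{4.4 Lemma:} {\sl For poly-free $G$, the map $\Z[G]\to D_G$ is t-flat, and it kills no non-zero subobject of $\Z[G]$ in $\sH(\Z[G])$.}

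\st{Proof:} This is clear for the trivial group. By induction, assume it for $A=\Z[H]$ and $D=D_H$, where $G/H=F$ is free. We may replace $D_G$ by $D((F))$. The map $A*F\to D*F$ is t-flat by 3.5. On finite-dimensional $D$-vector spaces, every left exact functor is a sum of copies of the forgetful functor. So a presentation over $D$ lies in $\sP$ exactly when $d$ is injective over $D((F))$. If it lies in $\sN$, then $d$ is onto over $D((F))$, by 2.3. Hence $D*F\to D((F))$ is t-flat.

A subobject of $A*F$ killed by $D((F))$ comes from a subobject $Y$ of $(0,A)$ in $\sH(T)$. The sequence (3) reads
$$0\to(0,A')\to(0,A)\to P\to N\to0,\qquad P\in\sP,\quad N=Y^-\in\sN.$$
Both $|(0,A')|$ and $|N|$ are killed by $D((F))$. So $A'\otimes D=0$, and $A'=0$ by induction. By 2.5, $N\otimes D$ lies in both $\sN$ and $\sP$, so it is zero.

Let $P'\subset P$ be generated by $P_1=N_1$. It is killed by $D$, so by induction it meets $(0,A)$ trivially. Thus it embeds in $N$. The quotient $N/P'$ has first component zero, so it lies in $\sP$ and must vanish. Hence $N\simeq P'\in\sP$. Therefore $N=0$ and $Y=0$.\qed

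\st{Proof of Theorem A:} We first show, by induction on $n$, that $\Z[G\times\Gamma]\to\Z$ has the Artin--Rees property for every right-angled Artin group $\Gamma$.

Let $n=0$. If $G$ is a right-angled Artin group, this was shown in the proof of Theorem B. Otherwise write
$$G=\Bigl\langle t,a,b_i,c_i\ \Big|\ tat^{-1}=a\prod_i[b_i,c_i]\Bigr\rangle.$$
The kernel $F$ of the exponent sum in $t$ is free on $a$ and the elements $t^jb_it^{-j}$, $t^jc_it^{-j}$, $j\in\Z$. Conjugation permutes this basis modulo $[F,F]$. With all weights equal to $1$ we have $\varphi([F,F])\subset1+z^2B$. So 4.3 applies, and its group $G'=\langle t,a,b_i,c_i\mid[t,a]\rangle\times\Gamma$ is a right-angled Artin group.

Let $n>0$ and $F=G_1$. Every basis of the abelianization of $F$ lifts to a basis of $F$. So we can choose a basis $x_1,\dots,x_r$ such that, modulo $[F,F]$, each $gx_ig^{-1}$ is the product of $x_i$ and a word in the $x_j$ with $j>i$. Put $w(x_i)=r+i$. Then $\varphi([F,F])\subset1+z^{2r+2}B$, and 4.3 applies with the trivial action on $X$. Its group $G'$ is $G/G_1\times(F\times\Gamma)$, which is covered by the induction hypothesis.

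Thus $\Lambda=\Lambda(G)$ is a good localization. In particular it is stably flat.

Suppose now that $G$ is residually torsion-free nilpotent, and choose $(H_i)$ as above. Let $\sigma$ be an $m\times m$ matrix over $\Z[G]$ which is invertible over $\Z$. It is invertible over the completion of $\Q[G/H_i]$, whose field of fractions contains $D_{G/H_i}$. So it has rank $m$ over each $D_{G/H_i}$, and hence over $D_G$. We obtain a homomorphism $\Lambda\to D_G$, which is t-flat by 4.4 and 1.3.

This homomorphism is injective. Indeed, if $\alpha$ is in its kernel, the image of $\alpha:\Lambda\to\Lambda$ in $\sH(\Lambda)$ is killed by $D_G$. By 1.2 this image comes from a subobject of $\Z[G]$, which is zero by 4.4.

Finally let $\alpha\in\Lambda$ vanish in the completed group ring. Write $\alpha=\lambda\sigma^{-1}\mu$, with $\sigma$ as above ([V2], 1.3). The matrix $\left(\begin{smallmatrix}\sigma&\mu\\\lambda&0\end{smallmatrix}\right)$ has rank $m$ over each $D_{G/H_i}$, and hence over $D_G$. So $\alpha$ vanishes in $D_G$, and $\alpha=0$.\qed

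\st{Example 1:} Let $k$ be a field and $F$ the free group on $x,y$. The map $(x-1,y-1):k[F]^2\to k[F]$ is an injection of modules with cokernel $k$. Its presentation lies in $\sN$, by 2.4. So in $\sH(k[F])$ it is an epimorphism, with kernel $k[-1]$. This is how the ideals of large rank disappear from the heart.

\st{Example 2:} Let $\Gamma$ be a right-angled Artin group. Its completed group ring is the ring of integral power series in the variables $\xi_a=a-1$, where adjacent variables commute. So $\Lambda(\Gamma)$ is the ring of rational series in these partially commuting variables. Let $R$ be any ring, and let the $r_a$ be elements of its Jacobson radical with the same commutation relations. Then $a\mapsto1+r_a$ inverts all the matrices defining $\Lambda(\Gamma)$. Hence every identity between rational series in the $\xi_a$ holds for the $r_a$, even when the powers of the radical have non-zero intersection.

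\st{Counter-example:} Theorem C holds for all poly-free groups, but the embedding in Theorem A does not. Let $G=\Z^2\rtimes\Z$, with the action given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $[G,\Z^2]=\Z^2$, so $\Z^2$ dies in the completed group ring. On the other hand, a matrix over $\Z[G]$ which is invertible over $\Z$ is injective, by [St]. It is thus invertible over the Ore field of $\Z[G]$. So $\Z[G]$ embeds in $\Lambda(G)$, and $\Lambda(G)$ does not embed in the completion.

\sect{References:}

\begin{list}{}{\leftmargin 55pt \labelsep 10pt \labelwidth 40pt \itemsep 0pt}
\item[{[AP]}] D. Abramovich and A. Polishchuk -- {\sl Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. {\bf 590} (2006), 89--130.
\item[{[AGH]}] B. Antieau, D. Gepner and J. Heller -- {\sl K-theoretic obstructions to bounded t-structures}, Invent. Math. {\bf 216} (2019), 241--300.
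\item[{[B]}] G. Baumslag -- {\sl On generalised free products}, Math. Z. {\bf 78} (1962), 423--438.
\item[{[CS]}] S. Cappell and J. Shaneson -- {\sl The codimension two placement problem and homology equivalent manifolds}, Ann. of Math. {\bf 99} (1974), 277--348.
\item[{[DK]}] G. Duchamp and D. Krob -- {\sl The lower central series of the free partially commutative group}, Semigroup Forum {\bf 45} (1992), 385--394.
\item[{[FR]}] M. Falk and R. Randell -- {\sl Pure braid groups and products of free groups}, Contemp. Math. {\bf 78} (1988), 217--228.
\item[{[FV]}] M. Farber and P. Vogel -- {\sl The Cohn localization of the free group ring}, Math. Proc. Camb. Phil. Soc. {\bf 111} (1992), 433--443.
\item[{[G]}] P. Gabriel -- {\sl Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France {\bf 90} (1962), 323--448.
\item[{[HRS]}] D. Happel, I. Reiten and S. Smal\o{} -- {\sl Tilting in abelian categories and quasitilted algebras}, Mem. AMS {\bf 575} (1996).
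\item[{[H]}] I. Hughes -- {\sl Division rings of fractions for group rings, I and II}, Comm. Pure Appl. Math. {\bf 23} (1970), 181--188, and {\bf 25} (1972), 127--131.
\item[{[J]}] A. Jaikin-Zapirain -- {\sl The universality of Hughes-free division rings}, Selecta Math. {\bf 27} (2021), article 74.
\item[{[JL]}] A. Jaikin-Zapirain and D. L\'opez-\'Alvarez -- {\sl The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. {\bf 376} (2020), 1741--1793.
\item[{[Je]}] S. A. Jennings -- {\sl The group ring of a class of infinite nilpotent groups}, Canad. J. Math. {\bf 7} (1955), 169--187.
\item[{[K]}] A. D. King -- {\sl Moduli of representations of finite dimensional algebras}, Quart. J. Math. {\bf 45} (1994), 515--530.
\item[{[KVV]}] I. Klep, V. Vinnikov and J. Vol\v ci\v c -- {\sl Multipartite rational functions}, Doc. Math. {\bf 25} (2020), 1285--1313.
\item[{[LC]}] J. Le and X.-W. Chen -- {\sl Karoubianness of a triangulated category}, J. Algebra {\bf 310} (2007), 452--457.
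\item[{[Le]}] J. Lewin -- {\sl Fields of fractions for group algebras of free groups}, Trans. AMS {\bf 192} (1974), 339--346.
\item[{[Li]}] P. A. Linnell -- {\sl Division rings and group von Neumann algebras}, Forum Math. {\bf 5} (1993), 561--576.
\item[{[M]}] B. Mitchell -- {\sl The full imbedding theorem}, Amer. J. Math. {\bf 86} (1964), 619--637.
\item[{[NR]}] A. Neeman and A. Ranicki -- {\sl Noncommutative localisation in algebraic K-theory I}, Geom. Topol. {\bf 8} (2004), 1385--1425.
\item[{[NRS]}] A. Neeman, A. Ranicki and A. Schofield -- {\sl Representations of algebras as universal localizations}, Math. Proc. Camb. Phil. Soc. {\bf 136} (2004), 105--117.
\item[{[N]}] B. H. Neumann -- {\sl On ordered division rings}, Trans. AMS {\bf 66} (1949), 202--252.
\item[{[Sc]}] A. H. Schofield -- {\sl Representations of rings over skew fields}, Cambridge University Press (1985).
\item[{[Sh]}] D. Sheiham -- {\sl Non-commutative characteristic polynomials and Cohn localization}, J. London Math. Soc. {\bf 64} (2001), 13--28.
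\item[{[St]}] R. Strebel -- {\sl Homological methods applied to the derived series of groups}, Comment. Math. Helv. {\bf 49} (1974), 302--332.
\item[{[V1]}] P. Vogel -- {\sl On the obstruction group in homology surgery}, Publ. Math. IHES {\bf 55} (1982), 165--206.
\item[{[V2]}] P. Vogel -- {\sl Cohn localization of finite group rings}, arXiv:1509.06990 (2015).
\item[{[W]}] F. Waldhausen -- {\sl Algebraic K-theory of generalized free products}, Ann. of Math. {\bf 108} (1978), 135--256.
\end{list}
\end{document}
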